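# A short proof of the Dai–Lin bounds for book Ramsey numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai and Lin proved that $R(B_n,B_n)\ge 4n+1$ whenever there is a pseudo-cyclic strongly regular graph of order $2n-1$ or $n$. We prove both cases with one counting identity and one $2\times2$ block matrix, without any case analysis of edges. The identity also gives short proofs of their results on $R(B_{n-2},B_n)$. As by-products, we show that $R(B_n,B_n)\ge4n+1$ whenever $2n-1$ is a prime power, and that $R(B_{n-2},B_n)=4n-3$ whenever $n-2$ is an odd prime power.

## 1. Introduction

The book $B_n$ consists of $n$ triangles sharing an edge. The Ramsey number $R(B_m,B_n)$ is the least $N$ such that every red/blue colouring of the edges of $K_N$ contains a red $B_m$ or a blue $B_n$. A *PC-graph* (pseudo-cyclic graph, or conference graph) of order $q$ is a strongly regular graph with parameters
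$$(q,k,\lambda,\mu)=\Big(q,\frac{q-1}2,\frac{q-5}4,\frac{q-1}4\Big).$$
Paley graphs are examples, for all prime powers $q\equiv1\pmod 4$.

### Known results

Rousseau and Sheehan [9] proved that $R(B_n,B_n)\le4n+2$, with equality when $4n+1$ is a prime power. They also proved that $R(B_n,B_n)\le4n+1$ when $4n+1$ is not a sum of two squares, and that $R(B_{n-2},B_n)\le4n-3$ when $n\equiv2\pmod3$.

Lidický, McKinley, Pfender and Van Overberghe [6] showed by computer that $R(B_n,B_n)\ge4n+1$ and $R(B_{n-2},B_n)\ge4n-3$ for $4\le n\le21$. Wesley [10] proved that $R(B_{n-1},B_n)=4n-1$ when $2n-1\equiv1\pmod4$ is a prime power. Kalfus and Lidický [5] proved that $R(B_8,B_{10})=37$.

The main theorem of Dai and Lin [2] is the following. It implies that $R(B_n,B_n)=4n+1$ for infinitely many $n$.

**Theorem 1** (Dai–Lin). *If there is a PC-graph of order $2n-1$ or of order $n$, then $R(B_n,B_n)\ge4n+1$.*

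They also treat the nearly diagonal case.

**Theorem 2** (Dai–Lin). *Let $n\ge3$.*

*(a) If $n\ne6$, then $R(B_{n-2},B_n)\le4n-3$.*

*(b) If there is a symmetric Hadamard matrix of order $2n-2$ with all diagonal entries $1$, then $R(B_{n-2},B_n)\ge4n-3$.*

### What is new

The only earlier proof of Theorem 1 that I know is the one in [2], which treats the two orders separately. For order $2n-1$, it counts common neighbours for three kinds of edges. For order $n$, it derives the multiplication table of the adjacency algebra, expands six different blocks of the square of a $4\times4$ block matrix, and checks twelve kinds of edges in two tables.

Section 2 replaces this with a single short argument. Write a colouring as a $\pm1$ matrix, and put *red degree minus blue degree on the diagonal*. The number of monochromatic triangles on an edge then depends only on the inner product of the two corresponding rows, whatever the colour of the edge and the degrees of its ends. On $4n$ vertices, we only need these inner products to be nonpositive.

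Up to relabelling and complementation, the colourings used for Theorem 1 are those of [2]. What is new is their common form and the way they are verified.

Section 3 proves Theorem 2 from the same identity. Section 4 uses the method to obtain two further families, which to my knowledge are new.

**Theorem 3.**

*(a) If $2n-1$ is a prime power, then $R(B_n,B_n)\ge4n+1$.*

*(b) If $n-2$ is an odd prime power or the order of a PC-graph, then $R(B_{n-2},B_n)=4n-3$.*

Part (a) covers infinitely many even $n$, whereas Theorem 1 applies only to odd $n$. Part (b) gives a new infinite family of cases of the question in [2] whether $R(B_{n-2},B_n)=4n-3$ for all $n\ge 3$ with $n\ne6$.

No result of [2] is used below. We write $I$ for the identity matrix, $J$ for the all-one matrix and $\mathbf 1$ for the all-one vector.

## 2. Proof of Theorem 1

A symmetric $N\times N$ matrix with off-diagonal entries $\pm1$ defines a colouring of $K_N$, with $+1$ for red and $-1$ for blue. Let $t(uv)$ be the number of monochromatic triangles containing the edge $uv$.

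**Lemma 4.** *Let $M$ be such a matrix, and suppose that each row sums to twice its diagonal entry. Then*
$$(M^2)_{uv}=4t(uv)+4-N\qquad(u\ne v).$$
*In particular, if $N=4n$ and $M^2$ has no positive off-diagonal entry, then $R(B_n,B_n)\ge 4n+1$.*

*Proof.* Put $c=M_{uv}$. Expanding the product gives
$$\sum_w(M_{uw}+c)(M_{vw}+c)=(M^2)_{uv}+2c(M_{uu}+M_{vv})+N.$$
On the left, the terms $w=u$ and $w=v$ add up to $2c(M_{uu}+M_{vv})+4$. Every other term is $4$ if $uvw$ is monochromatic and $0$ otherwise. This proves the identity. Under the last hypothesis it gives $t(uv)\le n-1$ for every edge, so there is no monochromatic $B_n$. ∎

For symmetric matrices $X,Y$ of the same order, put
$$\Delta(X,Y)=\begin{pmatrix}X+Y&X-Y\\X-Y&X+Y\end{pmatrix}.$$
This matrix is symmetric, and its row sums are twice those of $X$. When it is squared, all terms $XY$ and $YX$ cancel, so
$$\Delta(X,Y)^2=2\,\Delta(X^2,Y^2).\tag{1}$$

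Given a PC-graph of order $q$, let $Q$ be the matrix with $0$ on the diagonal, $+1$ on edges and $-1$ on non-edges. It satisfies the standard equations
$$Q\mathbf 1=0,\qquad Q^2=qI-J.\tag{2}$$
Indeed, the degree is $(q-1)/2$. Also, distinct rows $x,y$ disagree in $2(k-1-\lambda)=2(k-\mu)=(q-1)/2$ of the $q-2$ columns other than $x,y$, so their inner product is $-1$.

**Proof of Theorem 1.** Let $M=\Delta(X,Y)$, where $X$ and $Y$ are the following matrices of order $2n$:
$$
\begin{aligned}
&X=I, &&Y=\begin{pmatrix}0&\mathbf 1^{\mathsf T}\\ \mathbf 1&Q\end{pmatrix} &&\text{if } q=2n-1,\\[4pt]
&X=\begin{pmatrix}I&Q\\Q&-I\end{pmatrix}, &&Y=\begin{pmatrix}Q&I\\I&-Q\end{pmatrix} &&\text{if } q=n.
\end{aligned}
$$
In both cases all entries of $X\pm Y$ are $\pm1$, each row of $X$ sums to its diagonal entry, and $Y$ has zero diagonal. So $M$ is a symmetric $\pm1$ matrix of order $4n$ in which each row sums to twice its diagonal entry. We read off $M^2$ from (1) and (2).

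* If $q=2n-1$, then $X^2=I$ and $Y^2=qI$. The off-diagonal entries of $M^2$ are $0$ and $2(1-q)$.
* If $q=n$, then $X^2=Y^2=\operatorname{diag}(Q^2+I,\;Q^2+I)$. The off-diagonal entries of $M^2$ are $0$ and $-4$.

None is positive, so Lemma 4 gives $R(B_n,B_n)\ge4n+1$. ∎

*Origins of the ingredients.* Lemma 4 is an edge-by-edge relative of Goodman's triangle count [4]. The use of $\pm1$ adjacency matrices goes back to van Lint and Seidel [7]. The sign pattern of the blocks for $q=n$ is familiar from Paley's second construction of Hadamard matrices [8].

## 3. Theorem 2 and exact values

Every colouring of $K_N$ is defined by a matrix $M$ as in Lemma 4: take $M_{uu}=r_u$, the red degree of $u$ minus its blue degree. To pass to the nearly diagonal problem, we add $2I$.

**Lemma 5.** *Let $n\ge 3$, and let $W$ be a symmetric $N\times N$ matrix with off-diagonal entries $\pm1$ in which each row $u$ sums to $2W_{uu}-2$. Its colouring has no red $B_{n-2}$ and no blue $B_n$ if and only if*
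$$(W^2)_{uv}\le4n-4-N\qquad\text{for all }u\ne v.$$

*Proof.* Lemma 4 applies to $M=W-2I$, and gives
$$(W^2)_{uv}=(M^2)_{uv}+4M_{uv}=4\big(t(uv)+M_{uv}\big)+4-N.$$
The two books are absent exactly when $t(uv)+M_{uv}\le n-2$ for every edge. ∎

**Proof of Theorem 2(b).** If $H$ is the Hadamard matrix, then $W=\Delta(0,H)$ has order $4n-4$, diagonal entries $1$ and row sums $0$. By (1), $W^2=(4n-4)\Delta(0,I)$, which has no positive off-diagonal entry. Apply Lemma 5. ∎

For part (a) we follow the plan of [2, 5]: force regularity, then take a trace. Lemma 5 shortens both steps.

**Proof of Theorem 2(a).** Suppose that a colouring of $K_N$, with $N=4n-3$, avoids both books. Let $W=M+2I$. By Lemma 5, the off-diagonal entries of $W^2$ are at most $-1$. Its diagonal entries are $(r_u+2)^2+N-1$. Hence
$$\sum_u(2r_u+2)^2=\|W\mathbf 1\|^2=\mathbf 1^{\mathsf T}W^2\mathbf 1\le\sum_u(r_u+2)^2,\tag{3}$$
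that is, $\sum_u r_u(3r_u+4)\le0$. Each $r_u$ is even because $N$ is odd, and $r(3r+4)>0$ for every nonzero even $r$. So all $r_u$ vanish and (3) is an equality. Thus
$$W\mathbf 1=2\cdot\mathbf 1,\qquad W^2=(N+4)I-J,\qquad \operatorname{tr}W=2N.$$
The eigenvalues of $W$ on $\mathbf 1^\perp$ are $\pm\sqrt{N+4}$, so $2N-2$ is an integer multiple of $\sqrt{N+4}$. Therefore $N+4$ divides $(2N-2)^2$, and hence divides $100$. Since $N+4=4n+1$ is odd and at least $13$, it equals $25$, and $n=6$. ∎

Exact diagonal values also need the following upper bound, which [2] quotes from [9]. We include a proof for completeness. Its last step is the classical condition on conference matrices [1, 7].

**Proposition 6** (Rousseau–Sheehan). *If $4n+1$ is not a sum of two integer squares, then $R(B_n,B_n)\le4n+1$.*

*Proof.* Suppose that a colouring of $K_N$, with $N=4n+1$, has no monochromatic $B_n$. By Lemma 4, the off-diagonal entries of $M^2$ are at most $-1$. As in (3), we get $\sum(2r_u)^2\le\sum r_u^2$. Hence all $r_u$ vanish, $M\mathbf 1=0$ and $M^2=NI-J$. Bordering $M$ as we bordered $Q$ gives a symmetric integer matrix of order $4n+2$ whose square is $NI$.

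The forms $\sum x_i^2$ and $N\sum x_i^2$ in $4n+2$ variables are therefore equivalent over $\mathbb Q$. They are also equivalent in four variables, by Lagrange's four-square theorem and Euler's four-square identity. By Witt cancellation they are equivalent in two variables. So $N$ is a sum of two rational squares, and hence of two integer squares. ∎

Thus $R(B_n,B_n)=4n+1$ whenever Theorem 1 applies and $4n+1$ is not a sum of two squares. This recovers the exact diagonal values in [2], including the infinite family $2n-1=9^s$ with $s\ge1$. In that family $4n+1\equiv3\pmod9$, which is impossible for a sum of two squares.

## 4. Proof of Theorem 3

For $q=2n-1$, the proof in Section 2 used a matrix with one zero in each row and filled the zeros with signs. The zeros need not lie on the diagonal.

**Lemma 7.** *Let $q$ be an odd prime power or the order of a PC-graph. There are symmetric matrices $C,P,E$ of order $q+1$ such that:*

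1. *$C$ has entries in $\{0,\pm1\}$, and $C^2=qI$;*
2. *$P$ is a permutation matrix whose ones lie exactly at the zeros of $C$;*
3. *$E$ is obtained from $P$ by changing some signs, $E^2=I$, and $EP=PE$;*
4. *each row $x$ of $E$ sums to $(E+C)_{xx}$.*

*Proof.* For a PC-graph, let $C$ be the bordered matrix of Section 2 and let $P=E=I$. By Paley's construction, this leaves only prime powers $q\equiv3\pmod4$. For these we use a symmetric variant of the Paley matrix on the projective line (compare [3, 8]).

Let $\chi$ be the quadratic character of $\mathbb F_q$, with $\chi(0)=0$. Choose one nonzero vector on each of the $q+1$ lines through the origin of $\mathbb F_q^2$. For chosen vectors $x,y$, put
$$C_{xy}=\chi(x\cdot y),\qquad\text{where } x\cdot y=x_1y_1+x_2y_2.$$
Row $x$ has exactly one zero, at the chosen multiple $x'$ of $(-x_2,x_1)$. So $(C^2)_{xx}=q$. For $x\ne y$, the map $z\mapsto(x\cdot z,\,y\cdot z)$ is a bijection of $\mathbb F_q^2$, so
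$$(q-1)(C^2)_{xy}=\sum_{z\in\mathbb F_q^2}\chi(x\cdot z)\chi(y\cdot z)=\Big(\sum_{a\in\mathbb F_q}\chi(a)\Big)^2=0.$$

Since $-1$ is not a square, $x\cdot x\ne0$, and so $x'\ne x$. Also $x'\cdot x'$ is a nonzero square times $x\cdot x$, so $C_{x'x'}=C_{xx}=\pm1$.

Let $P$ be the permutation matrix of the involution $x\mapsto x'$, and let $D$ be the diagonal part of $C$. Then $DP=PD$ and $D^2=P^2=I$. Hence $E=DP$ is symmetric and satisfies property 3. Its diagonal is zero and its row $x$ sums to $C_{xx}$, which gives property 4. ∎

**Proof of Theorem 3(a).** Take $q=2n-1$ and $M=\Delta(E,C)$. This is a symmetric $\pm1$ matrix of order $4n$. By property 4, each row sums to twice its diagonal entry. By (1), $M^2=2\Delta(I,qI)$ has no positive off-diagonal entry. Apply Lemma 4. ∎

**Proof of Theorem 3(b).** Take $q=n-2$ and $W=\Delta(X,Y)$, where
$$X=\begin{pmatrix}E&-P\\-P&-E\end{pmatrix},\qquad Y=\begin{pmatrix}C&C\\C&-C\end{pmatrix}.$$
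Then $W$ is a symmetric $\pm1$ matrix of order $4(q+1)=4n-4$. By property 4, each row $i$ of $X$ sums to $(X+Y)_{ii}-1$. So each row $u$ of $W$ sums to $2W_{uu}-2$.

Since $X^2=2I$ and $Y^2=2qI$, the matrix $W^2=4\Delta(I,qI)$ has no positive off-diagonal entry. Lemma 5 gives $R(B_{n-2},B_n)\ge4n-3$. As $n$ is odd, Theorem 2(a) gives equality. ∎

For example, Theorem 3 and Proposition 6 give $R(B_{40},B_{40})=161$ from $q=79$, and $R(B_{23},B_{25})=97$ from $q=23$. They also give
$$R\big(B_{(3^s+1)/2},\,B_{(3^s+1)/2}\big)=2\cdot3^s+3\qquad\text{for every }s\ge2.$$
The even exponents form the family found in [2].

## References

[1] V. Belevitch, Theory of $2n$-terminal networks with applications to conference telephony, *Electrical Communication* 27 (1950), 231–244.

[2] L. Dai and Q. Lin, Book Ramsey numbers via algebraic constructions, arXiv:2606.07214 (2026).

[3] J. M. Goethals and J. J. Seidel, Orthogonal matrices with zero diagonal, *Canad. J. Math.* 19 (1967), 1001–1010.

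[4] A. W. Goodman, On sets of acquaintances and strangers at any party, *Amer. Math. Monthly* 66 (1959), 778–783.

[5] J. Kalfus and B. Lidický, An automated proof that $R(B_8,B_{10})=37$, arXiv:2606.05629 (2026).

[6] B. Lidický, G. McKinley, F. Pfender and S. Van Overberghe, Small Ramsey numbers for books, wheels, and generalizations, *Electron. J. Combin.* 32(4) (2025), P4.64.

[7] J. H. van Lint and J. J. Seidel, Equilateral point sets in elliptic geometry, *Indag. Math.* 28 (1966), 335–348.

[8] R. E. A. C. Paley, On orthogonal matrices, *J. Math. and Phys.* 12 (1933), 311–320.

[9] C. C. Rousseau and J. Sheehan, On Ramsey numbers for books, *J. Graph Theory* 2 (1978), 77–87.

[10] W. J. Wesley, Lower bounds for book Ramsey numbers, arXiv:2410.03625 (2024).
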